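\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Global existence of solutions for a multi-phase reactive flow:\\
large data and the relaxation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an inviscid isothermal fluid that evaporates and condenses at a finite rate. The model is a hyperbolic system of three balance laws. We construct global weak entropic solutions for initial data of bounded variation, with no restriction on their size or on the number of phase interfaces. We then prove that velocity and pressure converge strongly, along subsequences, as the reaction time tends to zero. The flow may cross the equilibrium pressure any number of times. The limit solves a free boundary problem with memory, in which the phase of a particle is decided by the time integral of its excess pressure.
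\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35L60, 35B25, 35R35, 76T10.

\section{Introduction}

For hyperbolic systems of more than two equations in one space dimension, little is known about solutions with large data, and less about their behavior in a stiff relaxation limit; see \cite{Dafermos}. This paper treats both problems for a model of liquid--vapor phase transitions.

The model is the inviscid form of a system proposed by Fan \cite{Fan}. In Lagrangian coordinates it reads
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
v_t-u_x=0\,,\\
u_t+p_x=0\,,\\[2pt]
\lambda_t=\dfrac1\tau\,(p-p_e)\,\lambda(\lambda-1)\,,
\end{array}\right.
\qquad p=\frac{a^2(\lambda)}{v}\,,
\end{equation}
for $x\in\R$ and $t>0$. Here $v$ is the specific volume, $u$ the velocity, $p$ the pressure and $\lambda\in[0,1]$ the mass fraction of vapor. The fluid condenses above the equilibrium pressure $p_e>0$ and evaporates below it. The constant $\tau>0$ is the reaction time, and $\tau=\infty$ means that the phases are frozen.

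When $\lambda$ is constant, Nishida \cite{Nishida} obtained global solutions for all $BV$ data. The frozen system was studied by Amadori and Corli \cite{AC08}, and then by Amadori, Baiti, Corli and Dal Santo for one interface \cite{ABCD1} and for two \cite{ABCD2,ABCD3}. These papers construct $BV$ solutions provided the variation of pressure and velocity is below a threshold, which decreases as the interfaces grow. For $\tau<\infty$, global existence and the limit $\tau\to0$ were established in \cite{AC10} when the initial mass fraction has small variation and is close to a stable pure phase. The limit is then the $p$-system of that phase.

To our knowledge, the limit $\tau\to0$ has not been obtained for flows that actually change phase. The equilibrium set of \eqref{sys} is the union of $\{\lambda=0\}$, $\{\lambda=1\}$ and $\{p=p_e\}$. It is not a graph over $(v,u)$, and on the third branch the sound speed vanishes. So the relaxation theory of \cite{CLL,Tzavaras} does not apply. No bounded invariant regions are available either.

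Our main result is Theorem~\ref{thm}. It gives global solutions of \eqref{sys} without any smallness condition, proves their compactness as $\tau\to0$, and identifies the limit. The limit is governed by the function $\int_0^t(p-p_e)\,dt'$: a particle is liquid when this is positive and vapor when it is negative.

The proof is by compensated compactness \cite{Tartar,DiPerna} and has three new ingredients. The first is a family of exponential entropies that the reaction dissipates, up to a multiple of the free energy. It exists because the momentum equation expresses $\lambda_x$ in terms of $u$. The second is a uniformly local estimate for these entropies that does not depend on $\tau$; by scaling, it is global in time. The third is a reduction lemma for Young measures with unbounded support, applied to each phase separately. It must allow for a defect, because in the mixture region the commutation relation does not hold in its usual form.

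Several tools are borrowed. Analytic continuation in the parameter of the exponential entropies was used for the isothermal gas by Huang and Wang \cite{HW}; see also \cite{LS}. Pairing entropies supported in disjoint half-planes goes back to \cite{Serre,Shearer}. The weight $W$ of Section~\ref{sec:est} and the proof in Appendix~\ref{app} are forms of the Bony--Varadhan interaction identity, for which we refer to \cite{GP}.

Section~\ref{sec:main} states the result. Section~\ref{sec:ent} introduces the entropies and Section~\ref{sec:app} the approximate solutions. The estimates are proved in Section~\ref{sec:est}. Section~\ref{sec:conv} contains the passage to the limit and a comparison with earlier work.

\section{Main Result}\label{sec:main}

We assume that $a$ is smooth on $[0,1]$, with $a>0$ and $a'>0$, and we write $A=a^2$. After rescaling $p$, $v$ and $t$ we may take $p_e=1$. The initial data satisfy
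\begin{equation}\label{data}
u_o,\lambda_o\in BV(\R),\qquad 0<\inf\lambda_o\le\sup\lambda_o<1,\qquad 0<\inf v_o\le\sup v_o<\infty,
\end{equation}
where $v_o$ is merely measurable. Let $\Lambda(\ell)=1/(1+e^\ell)$ and write $\lambda_o=\Lambda(\ell_o)$, so that $\ell_o\in BV(\R)$. The third equation of \eqref{sys} is equivalent to
\begin{equation}\label{lam}
\lambda=\Lambda\Bigl(\ell_o+\frac\Phi\tau\Bigr),\qquad \Phi(x,t)=\int_0^t\bigl(p(x,t')-1\bigr)\,dt'.
\end{equation}
The free energy is $\cE=u^2/2+A(\lambda)(\log p-1)$, and $\cE_o$ is its initial value. As usual in the large-data theory of gases, we use a notion of solution that allows for vacuum.

\begin{definition}\label{def}
Let $u$, $p>0$ and $\lambda\in[0,1]$ be measurable, with $u^2,\log p,p,up\in L^1_\loc(\R\times[0,\infty[)$. Define the position of the particle $x$ by
\[
X(x,t)=X_o(x)+\int_0^tu(x,t')\,dt',\qquad X_o(x)=\int_0^xv_o\,.
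\]
We call $(u,p,\lambda)$ a \emph{flow} with data \eqref{data} if the following holds.
\begin{enumerate}[(i)]
\item For a.e.\ $t$, the function $X(\cdot,t)$ is increasing, and its pointwise derivative equals $v=A(\lambda)/p$ almost everywhere.
\item Let $\varphi(x,y,t)$ be smooth, with bounded derivatives, and vanish for $(x,t)$ outside a compact set. Then, evaluating the derivatives of $\varphi$ at $y=X(x,t)$,
\begin{equation}\label{mom}
\iint\Bigl[u\varphi_t+p\varphi_x+\bigl(u^2+A(\lambda)\bigr)\varphi_y\Bigr]dx\,dt+\int u_o\,\varphi(x,X_o,0)\,dx=0\,.
\end{equation}
\item $\iint(\cE\phi_t+up\,\phi_x)\,dx\,dt+\int\cE_o\,\phi(x,0)\,dx\ge0$ for all test functions $\phi\ge0$.
\end{enumerate}
A \emph{weak entropic solution} of \eqref{sys} is a flow that satisfies \eqref{lam}.
\end{definition}

The first equation of \eqref{sys} thus holds for the measure $X_x$, whose singular part is the vacuum \cite{Wagner}. For $\varphi$ independent of $y$, \eqref{mom} is the second equation. For $\varphi$ independent of $x$, it is the balance of momentum in Eulerian coordinates; in particular the vacuum exerts no pressure.

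\begin{theorem}\label{thm}
Assume \eqref{data}.
\begin{enumerate}[(a)]
\item For every $\tau\in\,]0,\infty]$, system \eqref{sys} has a weak entropic solution $(u^\tau,p^\tau,\lambda^\tau)$ defined for all $t\ge0$. There are constants $\delta>0$ and $C_T$, independent of $\tau$, such that on every unit interval $I$ and for a.e.\ $t\le T$
\begin{equation}\label{bound}
\int_I\Bigl(v^\tau+e^{\delta(|u^\tau|+|\log p^\tau|)}\Bigr)(x,t)\,dx+\int_0^T\!\!\int_Ip^\tau e^{\delta(|u^\tau|+|\log p^\tau|)}\,dx\,dt'\le C_T\,.
\end{equation}
\item Every sequence $\tau\to0$ has a subsequence along which
\[
u^\tau\to u\ \text{ and }\ p^\tau\to p\ \text{ in }L^1_\loc,\qquad A(\lambda^\tau)\overset{*}{\rightharpoonup}A(\lambda)\ \text{ in }L^\infty.
\]
The limit $(u,p,\lambda)$ is a flow with the same data, and it satisfies \eqref{bound}. The function $\Phi=\int_0^t(p-1)\,dt'$ is continuous and, almost everywhere,
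\begin{equation}\label{rule}
\begin{cases}
\lambda=0&\text{where }\Phi>0\,,\\
\lambda=1&\text{where }\Phi<0\,,\\
p=1\text{ and }u=u_o&\text{where }\Phi=0\,.
\end{cases}
\end{equation}
Moreover, $\lambda^\tau\to\lambda$ in $L^1_\loc$ on $\{\Phi\ne0\}$.
\end{enumerate}
\end{theorem}

The condition $0<\lambda_o<1$ says that nuclei of both phases are present. Some condition of this kind is needed in (b), since a particle with $\lambda_o\in\{0,1\}$ never reacts. The datum $\lambda_o$ may have infinitely many jumps, between states arbitrarily close to the pure phases. We do not prove that the solutions are unique, of bounded variation, or free of vacuum.

\section{The Entropies}\label{sec:ent}

In Sections~\ref{sec:ent}--\ref{sec:est} the data are smooth, with bounded derivatives, and satisfy
\begin{equation}\label{class}
L^{-1}\le v_o\le L,\qquad |u_o|+|\ell_o|\le L,\qquad |u_o'|+|\ell_o'|\le\gamma,\qquad \int_\R\gamma\le L,
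\end{equation}
where $\gamma(x)$ is also smooth with bounded derivatives. Mollifications of data \eqref{data} satisfy \eqref{class} with a common $L$. Unless otherwise stated, positive constants $C$ and $c$ depend only on $a$ and $L$. We put
\[
k=\frac{\lambda(1-\lambda)}\tau,\qquad \Delta=\min\bigl\{1,\,(u-u_o)^2+(p-1)^2\bigr\},\qquad N=1+|u|+|\log p|.
\]

For a smooth solution, the momentum equation gives $\Phi_x=u_o-u$. Hence, by \eqref{lam},
\begin{equation}\label{lamx}
\lambda_t=-k(p-1),\qquad \lambda_x=k(u-u_o)-\lambda(1-\lambda)\ell_o'.
\end{equation}
By an \emph{entropy pair} we mean functions $\eta(v,u,\lambda,x)$ and $\psi(p,u,\lambda,x)$ with $\eta_u=\psi_p$ and $\eta_v=-\psi_u$. Subscripts on $\eta$ and $\psi$ denote partial derivatives in these arguments, while $\partial_t$ and $\partial_x$ are total derivatives. By \eqref{lamx}, smooth solutions satisfy $\partial_t\eta+\partial_x\psi=kS+B$, where
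\begin{equation}\label{SB}
S=(u-u_o)\psi_\lambda-(p-1)\eta_\lambda,\qquad B=\psi_x-\lambda(1-\lambda)\ell_o'\,\psi_\lambda.
\end{equation}
Two examples are $(\cE,up)$ and $(E,u(p-1))$, where $E=\cE+v\ge0$. For both, $S=-A'(p-1)\log p\le0$ and $B=0$. Note that $|\cE|+v\le C(1+E)$.

For $0<|s|\le1/2$ we set
\begin{equation}\label{expo}
\theta=\frac{s^2}{1-s^2},\qquad w=\frac{s}{1-s^2}\,\frac{u-u_o}{a(\lambda)},\qquad
\eta_s=e^wp^\theta,\qquad \psi_s=\frac{s}{a(\lambda)}\,p\,\eta_s.
\end{equation}
Here the subscript $s$ is a label. One checks directly that $(\eta_s,\psi_s)$ is an entropy pair, also when $s$ depends on $x$. The function $\eta_s$ is convex in $(v,u)$ and decreasing in $v$. We correct this pair by functions of $\lambda$ and $x$:
\[
\hat\eta=\eta_s+\theta\log\frac{A(1)}{A(\lambda)}\ge\eta_s,\qquad \hat\psi=\psi_s-\frac s{a(\lambda)}.
\]
The reason for letting the coefficient of $u$ in \eqref{expo} depend on $\lambda$, while $\theta$ does not, is the following lemma.

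\begin{lemma}[The reaction]\label{lem:S}
If $0<s_*\le|s|\le1/2$, then the pair $(\hat\eta,\hat\psi)$ satisfies
\[
S\le C(p-1)\log p-c\,\Delta\,(1+p)\,\eta_s,
\]
with constants depending only on $a$ and $s_*$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_s$ and $P=(p-1)\log p$. We have $A\,\partial_A\eta=(\theta-w/2)\eta$ at fixed $v$, and $A\,\partial_A\psi_s=-(1+w)\psi_s/2$ at fixed $p$. Also $(u-u_o)\psi_s=(1-s^2)wp\eta$. Therefore $S=(A'/A)\Sigma$, where
\[
\Sigma(w,p)=\eta\Bigl[-\frac p2\,Q(w)+\theta-\frac w2\Bigr]+\theta(p-1)+\frac{1-s^2}2\,w
\]
and $Q(w)=(1-s^2)w^2-s^2w+2\theta$. The discriminant of $Q$ is $s^4-8s^2<0$, so $Q\ge c(1+w^2)$. It suffices to prove the inequality for $\Sigma$. We use that $1+p+|\log p|\le C(1+P)$, and that $P\ge c$ for $p\notin[1/2,2]$. Since $w=\log\eta-\theta\log p$, the last two terms of $\Sigma$ are at most $C(1+P)+\log_+\eta$.

Suppose that $\eta\ge R$, with $R$ large. Then either $w$ or $p$ is large, and in both cases the bracket is at most $-c(1+p)$. For $R$ large enough this gives $\Sigma\le CP-c(1+p)\eta$.

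Suppose now that $\eta\le R$. For $w<0$ we have $|w|\eta\le p^\theta$, so
\[
\Sigma\le C(1+P)+\tfrac38\min\{w,0\}.
\]
This proves the claim if $p\notin[1/2,2]$, and also if $p\in[1/2,2]$ and $-w$ is large.

There remains a compact set of values $(w,p)$. On it,
\[
\Sigma(w,1)=-\frac{1-s^2}2\,w\,\bigl[(1+w)e^w-1\bigr]\le-cw^2,\qquad \Sigma(0,p)=-\theta(p-1)(p^\theta-1).
\]
In particular $\Sigma_p(0,1)=0$. Hence $\Sigma\le-cw^2+C|p-1|(|w|+|p-1|)$, and Young's inequality concludes the proof.
\end{proof}

To control $B$, we let $|s|$ decrease in the direction of the flux:
\[
s_+(x)=\frac12\exp\Bigl(-K\!\int_{-\infty}^x\!\gamma\Bigr),\qquad s_-(x)=-\frac12\exp\Bigl(-K\!\int_x^{\infty}\!\gamma\Bigr).
\]

\begin{lemma}[The interfaces]\label{lem:B}
There is a constant $K$, depending only on $a$, such that for $s=s_\pm(x)$ the pair $(\hat\eta,\hat\psi)$ satisfies $B\le C\gamma(1+p)-c\,\gamma p\,\eta_s$.
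\end{lemma}

\begin{proof}
Write again $\eta=\eta_s$. At fixed $(p,u,\lambda)$ we compute
\[
g:=s\,\frac{\partial}{\partial s}\log|\psi_s|=1-w+\frac{2\log\eta}{1-s^2}.
\]
The derivatives of $\psi_s$ in $u$ and $\lambda$ are $O\bigl((1+|w|)|\psi_s|\bigr)$. So, with $C_0$ depending only on $a$,
\[
B\le\gamma|\psi_s|\,\bigl[C_0(1+|w|)-Kg\bigr]+C\gamma.
\]
Take $K=4C_0+1$. If $g\ge1+|w|/4$, the bracket is at most $-1$. Otherwise $2\log\eta<(1-s^2)(w+|w|/4)$, and it suffices to show that $p\eta(1+|w|+|g|)\le C(1+p)$.

For $w\le0$ this follows from $\log\eta\le-|w|/4$. For $w>0$ we have $\log\eta<5w/8$. Then $p<1$ and $w\le\frac83\theta|\log p|$, so $\eta\le p^{-5\theta/3}$. Since $\theta\le1/3$, the expression is bounded.
\end{proof}

We fix this $K$, so that $|s_\pm|\ge e^{-KL}/2$. Let $\eta_\pm$ be the entropies $\eta_{s_\pm}$, and put
\[
\Theta=\eta_++\eta_-,\qquad \cH=1+v+\Theta.
\]
Then $\Theta\ge e^{c|u-u_o|}p^c$ for $p\ge1$, and $\Theta\ge e^{c|u-u_o|}p^{1/3}$ for $p\le1$. Since $v\ge c/p$, it follows that
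\begin{equation}\label{NH}
N\le C\log(2\cH),\qquad Np\le\vartheta\,p\Theta+C_\vartheta\quad\text{for every }\vartheta>0.
\end{equation}

\section{Approximate solutions}\label{sec:app}

The approximation must preserve the identity $\Phi_x=u_o-u$. For $0<\eps\le1$ and $\beta>0$ we consider
\begin{equation}\label{visc}
\left\{
\begin{array}{l}
v_t-u_x=\eps v_{xx}+\Pi,\qquad \Pi=\beta\eps(p-1)_+^3,\\
u_t+p_x=\eps u_{xx},\\
\Phi_t=\eps\Phi_{xx}+p-1-\eps u_o',
\end{array}\right.
\end{equation}
with $p=A(\lambda)/v$, $\lambda=\Lambda(\ell_o+\Phi/\tau)$ and initial data $(v_o,u_o,0)$. The term $\Pi$ keeps $v$ positive. We shall take $\beta=1$; other values appear only after rescaling.

The function $\Phi_x+u-u_o$ solves the heat equation with zero data, so it vanishes. Hence
\begin{equation}\label{Phi}
\Phi_x=u_o-u,\qquad \Phi_t=p-1-\eps u_x.
\end{equation}
So \eqref{lamx} holds, with the additional term $\eps ku_x$ in $\lambda_t$.

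We work with uniformly local norms. Let $\omega(x)=1/\cosh x$, so that $|\omega'|,|\omega''|\le\omega$, and set
\[
[f]_T=\sup_{y\in\R,\ t\le T}\int\omega(x-y)|f|\,dx,\qquad
\|f\|_T=\sup_{y\in\R}\int_0^T\!\!\int\omega(x-y)|f|\,dx\,dt.
\]
These are equivalent to the corresponding suprema over unit intervals. Below, $\omega$ stands for an arbitrary translate of the weight. The symbol $C_*$ denotes constants that may also depend on $\tau$, $\beta$, the derivatives of the data and of $\gamma$, and the a priori bounds in force, but not on $\eps$.

System \eqref{visc} is semilinear and parabolic. It has a classical solution on a maximal interval $[0,T^*[$. On each compact subinterval, the solution and its first two space derivatives are bounded, and $\inf v>0$.

\begin{lemma}[Continuation]\label{lem:cont}
If $T^*<\infty$, then $[E]_T+\|u_x^2\|_T\to\infty$ as $T\to T^*$.
\end{lemma}

\begin{proof}
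Suppose that this quantity stays bounded. Here constants may depend on all parameters. Multiply the first equation by $-\omega v^{-3}$. Since $v^{-3}\Pi\ge cv^{-6}-C$, Young's and Gronwall's inequalities give $[v^{-2}]_T+\|v^{-6}\|_T\le C$. Thus $\|(v_t-\eps v_{xx})^2\|_T\le C$, and so $[v^2+v_x^2]_T\le C$.

Therefore $v(\cdot,t)$ is uniformly H\"older continuous with exponent $1/2$. Together with $[v^{-2}]_T\le C$, this bounds $v$ from below. Then $p$ is bounded, Duhamel's formula bounds $u$, $v$ and $\Phi$, and the solution extends beyond $T^*$.
\end{proof}

Let $D^2=u_x^2+Av_x^2/v^2$, with $D\ge0$. For an entropy pair, let
\[
d^2\eta=\eta_{vv}v_x^2+2\eta_{vu}v_xu_x+\eta_{uu}u_x^2.
\]
Then $d^2\cE=d^2E=D^2$ and $d^2\eta_\pm\ge c\,\eta_\pm D^2$. Solutions of \eqref{visc} satisfy
\begin{equation}\label{bal}
\partial_t\eta+\partial_x\psi-\eps\partial_x^2\eta=kS+B-\eps\,d^2\eta+\eta_v\Pi+\cN.
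\end{equation}
Here $\cN$ collects $\eps k\eta_\lambda u_x$ and the terms of $-\eps\partial_x^2\eta$ in which $\eta$ is differentiated with respect to $\lambda$ or to its explicit argument $x$.

We have $|\lambda_x|\le C_*N$ and $|\lambda_{xx}|\le C_*(N^2+D)$. So $|\cN|\le C_*\eps N^4(1+D)$ for $\cE$ and $E$. For the pairs built from $\eta_s$, the same bound holds with an additional factor $1+\eta_s$. For every pair that we use, this gives $|\cN|\le C_*\cR$, where
\[
\cR=\eps\bigl(\cH^{1/2}+\Theta N^4\bigr)(1+D)+\eps N|v_x|+\eps v(1+|u_x|)+\Pi.
\]

\section{A priori estimates}\label{sec:est}

We introduce the functionals
\begin{align*}
\cI_1(T)&=[E]_T+\bigl\|k(p-1)\log p+\eps D^2+(p-1)\Pi\bigr\|_T,\\
\cI_2(T)&=[\Theta]_T+\bigl\|\Theta\bigl((1+\gamma)p+k\Delta(1+p)+\eps D^2\bigr)\bigr\|_T.
\end{align*}
They are continuous in $T\in[0,T^*[$, and $[\cH]_T\le C(1+\cI_1+\cI_2)$.

\subsection{Control of the error terms}

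\begin{lemma}\label{lem:R}
If $T$ and $\cI_1(T)+\cI_2(T)$ are bounded by a given constant, then $\|\cR\|_T\le C_*\eps^{1/16}$ for small $\eps$.
\end{lemma}

\begin{proof}
By \eqref{NH}, every power of $N$ is $O(\cH^{1/2})$. So $\Theta N^j\le\vartheta\Theta^2+C_{j,\vartheta}\cH$. On a unit interval $I$,
\[
\int_I\Theta^2\le\Bigl(\int_I\Theta\Bigr)\Bigl(\int_I\Theta+\int_I|\partial_x\Theta|\Bigr),\qquad |\partial_x\Theta|\le C\Theta D+C_*\Theta N^2.
\]
Integrating in time and taking $\vartheta$ small, we get $\|\Theta^2\|_T\le C_*\eps^{-1/2}$. Hence $\eps\|\cH+\Theta N^8\|_T\le C_*\eps^{1/2}$. By the Cauchy--Schwarz inequality, the first term of $\cR$ has norm at most $C_*\eps^{1/4}$. By H\"older's inequality, so has $\Pi$.

Next let $Z=\eps[v^2]_T+\eps^2\|v_x^2\|_T$. Multiplying the first equation of \eqref{visc} by $\eps\omega v$, we obtain
\[
Z\le C_*\eps(1+Z)+C\eps\|N(v+|v_x|)\|_T.
\]
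Where $v\le\eps^{-1/4}$ we have $v+|v_x|\le C\eps^{-1/4}(1+D)$. Elsewhere $N^2\le C\eps^{1/8}\cH$. Therefore
\[
\eps\|N(v+|v_x|)\|_T\le C_*\eps^{1/4}+C_*\eps^{1/16}Z^{1/2}.
\]
It follows that $Z\le C_*\eps^{1/8}$, which bounds the term $\eps N|v_x|+\eps v$. Finally, $\eps\|vu_x\|_T\le C_*Z^{1/2}$.
\end{proof}

\subsection{Bounds independent of the reaction time}

\begin{proposition}\label{prop:I}
For every $T>0$ there is $C_T$, depending only on $T$, $a$ and $L$, with the following property. For every $\tau\in\,]0,\infty]$, $\beta>0$ and data satisfying \eqref{class}, if $\eps$ is small enough, then $T^*>T$ and $\cI_1(T)+\cI_2(T)\le C_T$.
\end{proposition}

\begin{proof}
We first find $M_1$, $M_2$ and $T_0>0$, depending only on $a$ and $L$, such that for small $\eps$ and $T\le T_0$
\begin{equation}\label{boot}
\cI_1\le2M_1\ \text{ and }\ \cI_2\le2M_2\qquad\Longrightarrow\qquad\cI_1\le M_1\ \text{ and }\ \cI_2\le M_2.
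\end{equation}
Assume the left side. We write $o(1)$ for quantities that tend to zero as $T\to0$, at a rate depending only on $a$, $L$, $M_1$ and $M_2$. By \eqref{NH} and $\|1+\gamma\|_T\le CT$,
\begin{equation}\label{small}
\|(1+\gamma)(1+Np)\|_T+\|\cH\|_T=o(1).
\end{equation}

\smallskip\noindent\emph{The energy.} We integrate \eqref{bal} for $E$ against $\omega$. By \eqref{small}, the flux contributes $o(1)$. So $\cI_1\le C+o(1)+C_*(\eps+\|\cR\|_T)$, and we take $M_1=C+1$.

\smallskip\noindent\emph{The exponential entropies.} In this step $C$ and $c$ may depend on $M_1$, but not on $M_2$. We treat $s=s_+$; the case $s_-$ follows by the symmetry $(x,u)\mapsto(-x,-u)$. Put
\[
W(x,t)=M'+\int_x^\infty e^{x-x'}\cE(x',t)\,dx',
\]
where $M'=M'(M_1)$ is chosen so that $1\le W\le2M'$. Then $W_x=-\cE+W-M'$. Since $\cE_v<0$, identity \eqref{bal} for $\cE$ gives
\[
W_t-\eps W_{xx}\le up+J,\qquad J=\int e^{-|x-x'|}\bigl(|u|p+C_*\cR\bigr)(x',t)\,dx'.
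\]
By \eqref{bal} and Lemmas~\ref{lem:S} and~\ref{lem:B},
\begin{align*}
\partial_t\hat\eta+\partial_x\hat\psi-\eps\partial_x^2\hat\eta\le{}&-c\,\eta_+\bigl(\gamma p+k\Delta(1+p)+\eps D^2\bigr)\\
&+Ck(p-1)\log p+C\gamma(1+p)+C_*\cR.
\end{align*}
We multiply this by $\omega W$ and integrate. Besides the right side, the derivative of $\int\omega W\hat\eta\,dx$ contains the integral of
\[
\omega\bigl[(W_t-\eps W_{xx})\hat\eta+W_x\hat\psi\bigr]+\omega'W\hat\psi+\eps\bigl[\omega W_{xx}+(\omega W)_{xx}\bigr]\hat\eta.
\]
The last term is at most $C_*\omega\cR$. The others are at most $\omega$ times
\[
p\,\eta_+\Bigl[u-\frac sa\Bigl(\frac{u^2}2+A\log p-A\Bigr)+C\Bigr]+C(Np+N^2)+J\hat\eta.
\]
Since $s\ge c$, the first summand is at most $-p\,\eta_++C\eta_+$. This gain is the purpose of the weight $W$. Moreover,
\[
\|J\hat\eta\|_T\le C\,[\hat\eta]_T\,\bigl\||u|p+C_*\cR\bigr\|_T.
\]
Using \eqref{small} and $\cI_1\le2M_1$, we conclude that $\cI_2\le C+o(1)+C_*\|\cR\|_T$. We take $M_2=C+1$.

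We now choose $T_0$ small, and then $\eps$ small by Lemma~\ref{lem:R}. This proves \eqref{boot}. The right side of \eqref{boot} holds at $T=0$. By continuity and Lemma~\ref{lem:cont}, the proposition holds for $T\le T_0$.

\smallskip\noindent\emph{Long times.} Let $R=T/T_0>1$. The functions $v(Rx,Rt)$, $u(Rx,Rt)$ and $R^{-1}\Phi(Rx,Rt)$ solve \eqref{visc} with parameters $\tau/R$, $\eps/R$ and $\beta R^2$. Their data satisfy \eqref{class} with $R\gamma(Rx)$ in place of $\gamma$, hence with the same $L$. The constants $M_1$, $M_2$ and $T_0$ do not depend on the parameters, so the first part applies. Scaling back multiplies the bounds by at most a fixed power of $R$.
\end{proof}

The functional $\cI_2$ does not yet control the reaction near the vacuum. The mass equation does.

\begin{proposition}\label{prop:fin}
In the setting of Proposition~\ref{prop:I}, for small $\eps$,
\begin{equation}\label{fin}
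[\cH]_T+\bigl\|(1+k\Delta)(1+p)\cH+\gamma p\cH+\eps D^2\bigr\|_T\le C_T.
\end{equation}
\end{proposition}

\begin{proof}
Only the term containing $k$ is new. Distinguishing $p\ge1/2$ from $p<1/2$, we see that
\[
\Delta(1+p)\cH\le Cv(p-1)^2+C\Delta(1+p)\Theta.
\]
So it suffices to bound $\|kv(p-1)^2\|_T$.

Let $\tilde\lambda=\Lambda(\Phi/\tau)$ and $\tilde k=\tilde\lambda(1-\tilde\lambda)/\tau$. Since $\ell_o$ is bounded, $ck\le\tilde k\le Ck$. We regard $\lambda$ as a function of $x$ and $\tilde\lambda$, and let $\mathcal A(x,\tilde\lambda)$ be the primitive of $A(\lambda)$ in $\tilde\lambda$ that vanishes at $0$. It is bounded. From \eqref{visc}, \eqref{Phi} and $v-A=-v(p-1)$ we get
\[
\partial_t(\tilde\lambda v-\mathcal A)-\partial_x\bigl(\tilde\lambda(u-u_o)+\eps\tilde\lambda v_x\bigr)
=\tilde k\bigl[v(p-1)^2-(u-u_o)^2\bigr]+\tilde\lambda u_o'+\widetilde\cN,
\]
where $\widetilde\cN=\eps\tilde k[(v-A)u_x-(u-u_o)v_x]+\tilde\lambda\Pi$. Thus $|\widetilde\cN|\le C_*\cR$. We claim that
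\[
(u-u_o)^2\le\tfrac12v(p-1)^2+C\Delta\Theta.
\]
If $p$ is small enough, this follows from $(u-u_o)^2\le C\Theta+C\log^2v$. Otherwise it follows from $\Theta\ge ce^{c|u-u_o|}$. Integrating the identity against $\omega$, and using Proposition~\ref{prop:I} and Lemma~\ref{lem:R}, we obtain the desired bound.
\end{proof}

\section{The convergence of the approximate solutions}\label{sec:conv}

\subsection{Reduction of the Young measures}

In this subsection $a=1$ and $u_o=0$. States are points $(u,z)\in\R^2$ with $z=\log p$, so the origin is the equilibrium state. For $m\in\mathbb C\setminus\{0\}$ let
\[
\kappa=\frac14\Bigl(\frac1m-m\Bigr),\qquad \mu=\frac14\Bigl(\frac1m+m\Bigr),\qquad
Y(m)=e^{\kappa u+\mu z}\begin{pmatrix}(1+m)e^{-z/2}\\(1-m)e^{z/2}\end{pmatrix}.
\]
If $s=(1-m)/(1+m)$, then $Y(m)=(1+m)(\eta_s,\psi_s)$. Denote by $Y^*(m)$ the value of $Y(m)$ at the origin, and by $b(m)$ the $u$-derivative of its second component there. Thus $b(m)=\kappa(1-m)=(1+m)\theta$.

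\begin{lemma}\label{lem:red}
Let $\nu$ be a probability measure on $\R^2$ such that, for some $\delta>0$,
\[
\int\Bigl[e^{-z}+(1+e^z)\,e^{\delta(|u|+|z|)}\Bigr]d\nu<\infty.
\]
Let $\mathbf n\in\R^2$, and put $\bar Y(m)=\int Y(m)\,d\nu$ and $G(m)=\bar Y(m)+b(m)\mathbf n$. Assume that
\begin{multline}\label{comm}
\int\det\bigl(Y(m)-Y^*(m),\,Y(m')-Y^*(m')\bigr)\,d\nu\\
=\det\bigl(G(m)-Y^*(m),\,G(m')-Y^*(m')\bigr)
\end{multline}
for all $m,m'$ in a set accumulating at $1$. Then $\nu$ is a Dirac mass.
\end{lemma}

For $\mathbf n=0$, \eqref{comm} is Tartar's relation. The vector $\mathbf n$ will account for the mixture.

\begin{proof}
\emph{Step 1: analytic continuation.} Let $\cC=\{m\ne0:\re\kappa=0\}$. This is the union of the unit circle and the punctured imaginary axis. On $\cC$ we have $-1\le2\re\mu\le1$, with equality on the left only at $m=-1$.

By H\"older's inequality, $\int e^{\alpha u+\alpha'z}d\nu$ is holomorphic when $(\re\alpha,\re\alpha')$ lies in a convex neighborhood of $\{0\}\times\,]-1,1]$. The exponents in \eqref{comm} have the form $(\kappa,\mu\pm1/2)$ or $(\kappa+\kappa',\mu+\mu')$. So both sides are holomorphic for $m,m'$ near the connected set $\cC\setminus\{-1\}$, and they agree there.

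For $m,m'\in\cC$ in the closed unit disc, all integrands are bounded by $C(e^z+e^{-z})$. Hence $G$ is continuous on $\cC$, and \eqref{comm} holds on $\cC\times\cC$. We record that
\begin{equation}\label{ends}
G(1)=\bar Y(1)=(2,0),\qquad G(-1)=\bar Y(-1)=(0,2).
\end{equation}

\emph{Step 2: entropies supported in half-planes.} The map $m\mapsto\kappa$ is conformal from the half-disc $\{|m|<1,\ \pm\re m>0\}$ onto the half-plane $\{\pm\re\kappa>0\}$. Let $m_\pm(\kappa)$ be its inverse, extended continuously to $i\R$. Then $m_\pm(0)=\pm1$, and
\begin{equation}\label{same}
m_+(\kappa)=m_-(\kappa)\qquad\text{for }\kappa\in i\R,\ |\kappa|\ge1/2.
\end{equation}
For $h\in C_c^\infty(\R)$ put $\hat h(\kappa)=\int h(\xi)e^{-\kappa\xi}d\xi$ and
\[
Y_\pm^h=\int_{i\R}\hat h(\kappa)\,Y(m_\pm(\kappa))\,|d\kappa|,\qquad
\langle G_\pm,h\rangle=\int_{i\R}\hat h(\kappa)\,G(m_\pm(\kappa))\,|d\kappa|.
\]
Since $G(m_\pm(\kappa))=O(1+|\kappa|)$, the $G_\pm$ are tempered distributions. By \eqref{same}, $G_+-G_-$ is the Fourier transform of a compactly supported function. So it is an entire function.

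Let $r=u+z$. Since $\kappa u+\mu z=\kappa r+mz/2$, at each state $e^{-\kappa r}Y(m_\pm(\kappa))$ is bounded and holomorphic in the corresponding half-plane. Shifting the contour, we find that $Y_+^h=0$ for $r<\min\supp h$, and $Y_-^h=0$ for $r>\max\supp h$.

Let $\supp h_-$ lie strictly to the left of $\supp h_+$. By Fubini's theorem, \eqref{comm} extends bilinearly to $Y_+^{h_+}$ and $Y_-^{h_-}$. These have disjoint supports, so one of them vanishes near the origin. For that one, the terms corresponding to $Y^*$ and $b$ are zero. The identity then reduces to
\begin{equation}\label{par}
\det\bigl(\langle G_+,h_+\rangle,\langle G_-,h_-\rangle\bigr)=0.
\end{equation}

\emph{Step 3: the supports of $G_\pm$ do not overlap.} By \eqref{ends}, $G_+$ and $G_-$ are nonzero. Suppose that
\[
\inf\supp G_-<\xi_1<\xi_2<\sup\supp G_+.
\]
Then $G_-$ is nonzero to the left of $\xi_1$, and $G_+$ is nonzero to the right of $\xi_2$. By \eqref{par}, the values of $G_+$ on $]\xi_1,\infty[$ and of $G_-$ on $]-\infty,\xi_2[$ lie on a single line of $\mathbb C^2$. Let $\pi\ne0$ be a linear form that vanishes on this line.

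The entire function $\pi(G_+-G_-)$ vanishes on $]\xi_1,\xi_2[$, hence everywhere. So $\pi G_+=\pi G_-$, and this distribution vanishes on two half-lines that cover $\R$. Thus $\pi G(m_\pm(\kappa))\equiv0$, which contradicts \eqref{ends} at $\kappa=0$. Consequently there is $r_0\in\R$ with
\[
\supp G_+\subset\,]-\infty,r_0],\qquad \supp G_-\subset[r_0,\infty[.
\]

\emph{Step 4: Liouville's theorem.} The function $e^{-\kappa r_0}G(m_\pm(\kappa))/(1\pm\kappa)$ is bounded and continuous on $i\R$, with spectrum in a half-line. It therefore extends to a bounded holomorphic function in $\{\pm\re\kappa>0\}$, continuous up to the boundary. By Morera's theorem, $e^{-\kappa r_0}G(m)$ extends from $\cC\cap\{|m|\le1\}$ to a holomorphic function in $0<|m|<1$, of size $O(1/|m|)$.

We now reflect $u\mapsto-u$. With $\mathsf J=\mathrm{diag}(1,-1)$ we have
\[
Y(m)(-u,z)=m\,\mathsf J\,Y(1/m)(u,z),\qquad b(m)=m\,b(1/m).
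\]
So the reflected measure satisfies \eqref{comm} on $\cC$, with $\mathsf J\mathbf n$ in place of $\mathbf n$. Hence there is $y_0\in\R$ such that $e^{-\kappa y_0}G(m)$ extends holomorphically to $|m|>1$, with size $O(|m|^2)$. Put
\[
\chi(m)=\exp\Bigl(\frac{r_0}{4m}-\frac{my_0}4\Bigr).
\]
Applying Morera's theorem across the unit circle, we see that on $\cC$
\[
G=\chi\,\bigl(R_{-1}m^{-1}+R_0+R_1m+R_2m^2\bigr)
\]
for some constant vectors $R_j$.

On the imaginary axis, $|\chi|=1$ and $\bar Y=G-b\mathbf n=O(1+|m|)$. Letting $m\to0$ and $m\to\infty$ along this axis, we obtain
\[
e^{r_0/4m}R_{-1}\to\mathbf n/4,\qquad e^{-my_0/4}R_2\to\mathbf n/4.
\]
If $\mathbf n\ne0$, this forces $r_0=y_0=0$, that is, $\chi=1$. So in every case $\bar Y/\chi$ is a Laurent polynomial. Being $O(1+|m|)$ on the imaginary axis, it is affine in $m$.

Define $(u_1,z_1)$ by $u_1+z_1=r_0$ and $u_1-z_1=y_0$. Then $\chi=e^{\kappa u_1+\mu z_1}$, and \eqref{ends} determines the affine function. We find that $\bar Y(m)=Y(m)(u_1,z_1)$ on $\cC$.

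Divide the first component by $1+m$ and let $m\to-1$ along the circle. Then divide the second by $1-m$ and let $m\to1$. This gives $\int e^{\mp z}d\nu=e^{\mp z_1}$, so $z=z_1$ $\nu$-a.e.\ by strict convexity. Finally, $\int e^{\kappa(u-u_1)}d\nu=1$ for all $\kappa\in i\R$, so $u=u_1$ $\nu$-a.e.
\end{proof}

\subsection{Strong convergence of velocity and pressure}

Fix data \eqref{data}. We consider solutions $(v^n,u^n,\Phi^n)$ of \eqref{visc} with $\beta=1$ and parameters $\tau_n$, $\eps_n$. Their data are obtained by mollifying $(v_o,u_o,\ell_o)$ at scales tending to zero.

We call the sequence \emph{admissible} if $\eps_n$ is so small that the following holds. The $n$-th solution exists on $[0,n]$, satisfies \eqref{fin} for all integers $T\le n$, and
\begin{equation}\label{adm}
C_*\bigl(\eps_n+\|\cR\|_n\bigr)\le1/n.
\end{equation}
Here $C_*\ge1$ is the constant in the pointwise bounds for $\cN$ and for the derivatives of $\lambda$ and of the data. By Section~\ref{sec:est}, such a choice of $\eps_n$ is possible for any $\tau_n$.

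\begin{proposition}\label{prop:conv}
Consider an admissible sequence in which either $\tau_n=\tau\in\,]0,\infty]$ is constant or $\tau_n\to0$. Then, along a subsequence, $u^n$ and $\log p^n$ converge almost everywhere to finite limits.
\end{proposition}

\begin{proof}
By \eqref{NH} there is $\delta\in\,]0,1]$ with $\mathcal K:=e^{\delta N}\le C\cH$. Let $\nu=\nu_{x,t}$ be a Young measure of $(u^n-u_o^n,\log p^n,\lambda^n)$. By \eqref{fin}, for a.e.\ $(x,t)$ it is a probability measure with $\int[1/p+(1+p)\mathcal K]\,d\nu<\infty$.

Let $f(\lambda)\ge0$ be smooth, and let $F$ be a primitive of $fA'/A$. For a small constant $s$ we consider the entropy pair
\begin{equation}\label{pair}
\mathcal Y_s=(\eta,\psi)=\Bigl(f\cdot(\eta_s-1)-\theta F,\ \ f\cdot(\psi_s-s/a)\Bigr).
\end{equation}
Fix $q$ large and $\sigma=1/(2q)$, and take $|s|$ so small that $\eta_sN^4\le C\mathcal K^\sigma$. We have $p\le\mathcal K^{1/\delta}$. So, for $q$ large enough, \eqref{fin} gives the following local bounds: $\eta$ is bounded in $L^\infty_tL^q_x$, while $\psi$ and the determinant of any two such pairs are bounded in $L^{q'}$. Also, $|\partial_x\eta|\le\mathcal K^\sigma(CD+C_*)$, so $\eps_n\partial_x\eta\to0$ in $L^{q'}_\loc$.

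The function $F$ is chosen so that both $\eta_\lambda$ and $\psi_\lambda$ vanish at $(u,p)=(u_o,1)$. By \eqref{SB}, $S$ then vanishes to second order there, and
\[
|S|\le C\Delta(1+p)\cH,\qquad |B|\le C\gamma(1+p\cH).
\]
Hence $kS+B+\cN$ is bounded in $L^1_\loc$, by \eqref{fin} and \eqref{adm}. The remaining terms on the right of \eqref{bal} are nonpositive. Testing with a cutoff function shows that they too are bounded in $L^1_\loc$.

We can thus apply Lemma~\ref{lem:dc} to the fields $(\eta,\psi-\eps_n\partial_x\eta)$. For a.e.\ $(x,t)$ and all small rational $s,s'$ we obtain
\begin{equation}\label{tartar}
\int\det(\mathcal Y_s,\mathcal Y_{s'})\,d\nu=\det\Bigl(\int\mathcal Y_s\,d\nu,\int\mathcal Y_{s'}\,d\nu\Bigr).
\end{equation}

\emph{Constant $\tau$.} By \eqref{Phi}, $\Phi^n$ is bounded in $W^{1,1}_\loc$. So $\lambda^n$ converges almost everywhere along a subsequence, and $\nu$ is concentrated on a single value of $\lambda$. Take $f=1$. Adding constants to the pairs does not affect \eqref{tartar}, so $F$ can be dropped. We use $(u-u_o)/a(\lambda)$ as the velocity and multiply the fluxes by $a(\lambda)$. Then \eqref{tartar} becomes \eqref{comm} with $\mathbf n=0$, and $\nu$ is a Dirac mass.

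\emph{The case $\tau_n\to0$.} By \eqref{fin}, $\lambda^n(1-\lambda^n)\Delta^n\to0$ in $L^1_\loc$. Therefore, $\nu$-almost everywhere,
\begin{equation}\label{supp}
\lambda\in\{0,1\}\qquad\text{or}\qquad(u,p)=(u_o,1).
\end{equation}
For $j=0,1$, let $\nu_j$ be the image of $\nu$ under the following map: a state with $\lambda=j$ is sent to $\bigl((u-u_o)/a(j),\log p\bigr)$, and every other state is sent to the origin.

Take $f=1-\lambda$ and $F(0)=0$. Multiply $\mathcal Y_s$ by $1+m$, and its flux also by $a(0)$. By \eqref{supp}, the result equals
\[
\mathbf 1_{\{\lambda=0\}}\bigl(Y(m)-Y^*(m)\bigr)-b(m)\bigl(F(\lambda),0\bigr)\qquad\nu\text{-a.e.}
\]
The last term does not contribute to the determinant on the left of \eqref{tartar}. Indeed, $F(0)=0$, and for $\lambda>0$ both fluxes vanish. Hence \eqref{tartar} is \eqref{comm} for $\nu_0$, with $\mathbf n=\bigl(-\int F\,d\nu,0\bigr)$. By Lemma~\ref{lem:red}, $\nu_0$ is a Dirac mass. Taking $f=\lambda$ and $F(1)=0$, we see in the same way that $\nu_1$ is a Dirac mass.

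If some $\nu_j$ is located away from the origin, then $\nu$ is concentrated at one state, with $\lambda=j$. Otherwise \eqref{supp} shows that $(u,p)=(u_o,1)$ $\nu$-a.e. In both cases $u$ and $p$ are constant $\nu$-a.e. So $u^n$ and $\log p^n$ converge locally in measure, and almost everywhere along a subsequence.
\end{proof}

\subsection{End of the Proof of Theorem~\ref{thm} and a comparison}

\begin{proof}[End of the Proof of Theorem~\ref{thm}]
Take a subsequence as in Proposition~\ref{prop:conv}, with limits $u$ and $p>0$. By \eqref{fin}, $u^n$ and $\log p^n$ converge in $L^r_\loc$ for every finite $r$, while $p^n$ and $u^np^n$ converge in $L^1_\loc$. Along a further subsequence, we define $\lambda$ by $A(\lambda^n)\overset*\rightharpoonup A(\lambda)$. We check that the limit is a flow.

The function $\cE$ is linear in $A$. So \eqref{bal} and \eqref{adm} give (iii) of Definition~\ref{def}. Next put
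\[
X^n=\int_0^xv_o^n+\int_0^t\Bigl(u^n+\eps_nv^n_x+\int_0^x\Pi^n\Bigr)dt'.
\]
Then $X^n_x=v^n$, and $X^n\to X$ in $L^1_\loc$. The $X^n$ are increasing in $x$ and bounded in $L^\infty_tL^1_{x,\loc}$, hence locally uniformly bounded.

We test the second equation of \eqref{visc} with $\varphi(x,X^n,t)$ and use $p^nv^n=A(\lambda^n)$. This gives \eqref{mom} for the approximate solution, up to terms bounded by
\[
\eps_n|u^nv^n_x|+\eps_n(1+v^n)|u^n_x|+|u^n|\,\Bigl|\int_0^x\Pi^n\Bigr|.
\]
These tend to zero in $L^1_\loc$ by \eqref{fin} and \eqref{adm}. So (ii) holds.

Let $\bar v$ be the density of the absolutely continuous part of $X_x$. For every $R>0$ we have $v^n\ge A(\lambda^n)\min\{1/p^n,R\}$. Passing to the limit gives $\bar v\ge A(\lambda)/p$. For the converse, \eqref{mom} implies
\[
u_t+p_x=0,\qquad (uX)_t+(pX)_x=u^2+A(\lambda).
\]
Let $X^h$ and $u^h$ be mollifications in $x$. The function $X^h$ is locally Lipschitz, so the first identity gives
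\[
(uX^h)_t+(pX^h)_x=uu^h+pX^h_x.
\]
Comparing with the second, we see that $pX^h_x\to A(\lambda)$ in distributions as $h\to0$. Since $0\le X^h_x\to\bar v$ a.e., Fatou's lemma yields $p\bar v\le A(\lambda)$. This proves (i). The bound \eqref{bound} follows from \eqref{fin} by lower semicontinuity.

By \eqref{Phi}, $\Phi^n\to\Phi=\int_0^t(p-1)\,dt'$ in $L^1_\loc$, and $\Phi_x=u_o-u$. If $\tau_n=\tau$, then $\lambda^n$ converges in $L^1_\loc$ and \eqref{lam} holds in the limit. This proves (a).

Now let $\tau_j\to0$. Each solution $(u^{\tau_j},p^{\tau_j},\lambda^{\tau_j})$ is the $L^1_\loc$ limit of an admissible sequence. From that sequence we pick a term of index at least $j$, with mollification scale at most $1/j$, and within $1/j$ of its limit in $L^1([-j,j]\times[0,j])$. The chosen terms form an admissible sequence with reaction times $\tau_j$. By what we have shown, a subsequence converges to a flow. The solutions converge to the same flow.

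Finally, $\lambda^n=\Lambda(\ell_o^n+\Phi^n/\tau_n)$ tends to $0$ on $\{\Phi>0\}$ and to $1$ on $\{\Phi<0\}$, locally in measure. On $\{\Phi=0\}$ the gradient $(\Phi_x,\Phi_t)=(u_o-u,p-1)$ vanishes almost everywhere. This is \eqref{rule}. The map $t\mapsto\Phi(\cdot,t)$ is continuous in $L^1_\loc$ and locally bounded in $H^1_\loc$, so $\Phi$ is continuous. This proves (b).
\end{proof}

We close by comparing Theorem~\ref{thm} with earlier work. If $p>1$ throughout, then $\Phi>0$ for $t>0$, and \eqref{rule} gives the $p$-system of the liquid, as in \cite{AC10}. In general both phases may occur. They occupy open sets, separated by the free boundary $\{\Phi=0\}$, which may have positive measure.

The classical equilibrium closure decides the phase by the sign of $p-1$. The rule \eqref{rule} uses the sign of its time integral instead, so metastability survives the limit. A liquid particle brought below the equilibrium pressure stays liquid until its accumulated excess pressure is used up. For a piecewise smooth solution, differentiating $\Phi=0$ along a phase boundary $x=x(t)$ gives the kinetic relation
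\[
p-1=\dot x\,(u-u_o)\qquad\text{on each side.}
\]

\begin{remark}
For $\tau=\infty$, only the function $a(\lambda_o(x))$ enters the problem. After a change of the variable $\lambda$, part (a) therefore applies to every $\lambda_o\in BV(\R;[0,1])$, including pure phases. For the drop of \cite{ABCD2}, neither the stability condition on the two interfaces nor the threshold on the total variation is needed for existence. Under those conditions, \cite{ABCD2} gives more than we do: its solutions have uniformly bounded variation and stay away from the vacuum.
\end{remark}

\appendix
\section{On the weak continuity of the determinant}\label{app}

Our fluxes are only slightly better than integrable. We therefore need the following anisotropic form of the div--curl lemma.

\begin{lemma}\label{lem:dc}
Let $1<q<\infty$. For $i=1,2$, let $(\eta_i^n,\psi_i^n)$ be $C^1$ fields on $\R\times\,]0,T[$, locally bounded in $L^\infty_tL^q_x\times L^{q'}$ and converging weakly to $(\eta_i,\psi_i)$. Assume that $g_i^n=\partial_t\eta_i^n+\partial_x\psi_i^n$ is bounded in $L^1_\loc$. Then
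\[
\eta_1^n\psi_2^n-\eta_2^n\psi_1^n\to\eta_1\psi_2-\eta_2\psi_1\qquad\text{in distributions.}
\]
\end{lemma}

\begin{proof}
The hypotheses are preserved if we multiply the fields by test functions. So we may assume that all supports lie in a fixed compact set, and it suffices to prove convergence of the integrals.

Let $\varrho_h$ be an even mollifier in $x$, supported in $[-h,h]$. Let $K_h$ be the odd function with support in $[-h,h]$ and $K_h'=\delta_0-\varrho_h$. Then $|K_h|\le1$, so $|K_h*\eta_i^n|\le Ch^{1/q'}$. Expanding $\iint\partial_t(\eta_1^n\,K_h*\eta_2^n)=0$, we get
\begin{multline*}
\iint\Bigl[\psi_1^n(\eta_2^n-\varrho_h*\eta_2^n)-\psi_2^n(\eta_1^n-\varrho_h*\eta_1^n)\Bigr]\\
=\iint\bigl[g_2^n\,K_h*\eta_1^n-g_1^n\,K_h*\eta_2^n\bigr]=O(h^{1/q'}),
\end{multline*}
uniformly in $n$. For fixed $h$, the sequence $\varrho_h*\eta_i^n$ is bounded in $L^\infty\cap W^{1,1}$, so it converges strongly in $L^q$. We let $n\to\infty$ and then $h\to0$.
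\end{proof}

\end{document}
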